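\documentclass[preprint,prl,aps,amsmath]{revtex4-2}
\begin{document}

\title{Drag in Paired Electron-Hole Layers at Finite Current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the mean-field theory of condensate drag in electron-hole double
layers beyond linear response. When inelastic relaxation is slow, the drive
current $j$ depletes the quasiparticle states next to the gap and strengthens
the pairing. The jump in the drag resistance then becomes hysteretic, and the
paired state survives above the equilibrium transition temperature by an
amount which grows as $|j|\ln|j|$. We obtain this shift in closed form for
unequal masses and scattering times. The activated low temperature divergence
of the drag persists in the nonlinear regime.
\end{abstract}

\maketitle

Electrons and holes confined to neighboring layers were predicted fifty years
ago to form an excitonic superfluid~\cite{old}, and nearly perfect Coulomb
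drag has now been observed in atomically thin double layers~\cite{expt}. The
standard account of drag in the condensed state is due to Vignale and
MacDonald (VM)~\cite{vm}. They argued from a minimum dissipation premise that
the two layers develop the same electric field. They concluded that the
transresistivity jumps at the condensation temperature $T_c$ to about the
resistivity of one layer, and diverges as $T\to0$. Their theory is linear in
the current, and they anticipated strong nonlinear corrections near $T_c$.
Later work has treated pair fluctuations above $T_c$~\cite{fluct}, the
transient approach to equal fields~\cite{joglekar}, Zener
breakdown~\cite{shao}, and depairing by counterflow with the quasiparticles
held in equilibrium~\cite{hui}. In the last two cases the drive acts to
destroy the condensate.

In this Letter we determine the condensate and the quasiparticle distribution
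together at finite current, and find that the drive can have the opposite
effect. Our main result is that the paired state, and with it a drag
resistivity comparable to the layer resistivity, exists up to a temperature
$T_+>T_c$ given by ($\hbar=k_B=1$)
\begin{equation}
T_+\ln\frac{T_+}{T_c}=\frac{\epsilon_E}{2}\ln\frac{A\,\epsilon_E}{\Gamma},
\qquad A=2e^{-\gamma-\pi/4}\simeq0.512 .
\label{main}
\end{equation}
Here $\epsilon_E=|eE|L$ is the energy gained from the field over the
inelastic diffusion length $L$, $\Gamma$ is the impurity pair-breaking rate,
and $\gamma$ is Euler's constant. With $\ell$ the longer of the two elastic
mean free paths, Eq.~(\ref{main}) is asymptotically exact within mean-field
theory when
\begin{equation}
T\ell/L\ll\Gamma\ll\epsilon_E\ll T .
\label{window}
\end{equation}

The idea that a drive can enhance pairing by moving quasiparticles away from
the gap edge is Eliashberg's~\cite{eliashberg}. It has been developed in
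detail for irradiated superconductors, where it also produces
hysteresis~\cite{microwave}, and for density waves in a cavity~\cite{islam}.
The kinetics of Peierls insulators in a static field is closely
related~\cite{peierls}. In a uniform superconductor the drive must oscillate,
since a static field accelerates the pairs. A neutral condensate is not
accelerated by a field common to both layers, so that the dc measuring current
itself can supply the drive. We will see that the gap then acts as a wall on
the energy axis, and that the resulting step in the distribution generates the
logarithm in Eq.~(\ref{main}).

We begin with the macroscopic relations. Minimum dissipation is a linear
response principle, but it is not needed. In a uniform condensate without
vortices, gauge invariance requires the pair momentum to obey
$dP/dt=e(E_h-E_e)$~\cite{joglekar}. In any steady state, therefore,
\begin{equation}
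E_h=E_e=E,\qquad j_e+j_h=\sigma_{cd}(E)\,E .
\label{macro}
\end{equation}
The second relation defines the nonlinear conductivity of the quasiparticles,
which carry all of the net current. The momentum $P$ adjusts so that the
condensate makes up the prescribed difference $j_h-j_e$. With one layer open,
the drag resistivity is $\rho_{cd}=1/\sigma_{cd}(E)$. We work in the limit
$\ell/L\to0$ at fixed $\epsilon_E$. Both $E$ and the required supercurrent
then tend to zero, and the spectrum can be evaluated at $P=0$, although the
distribution remains far from equilibrium. We check this step quantitatively
at the end.

Our microscopic model is that of VM: equal densities $n$, weak BCS pairing,
and short-range disorder which is uncorrelated between the layers and is
treated in the self-consistent Born approximation. The layers ($i=e,h$) have
masses $m_i$, Fermi velocities $v_i=k_F/m_i$ and mean free paths
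$\ell_i=v_i\tau_i$. We define
\begin{equation}
v=\frac{2k_F}{m_e+m_h},\qquad
\Gamma=\frac v4\Big(\frac1{\ell_e}+\frac1{\ell_h}\Big),\qquad
r=\frac{\ell_h-\ell_e}{\ell_h+\ell_e},
\end{equation}
and let $\Delta$ be the pair potential multiplied by $v/\sqrt{v_ev_h}$. The
self-energy of layer $i$ is $-ig/2\tau_i$, where $N={\rm Re}\,g$ is the
density of states in units of its normal value. Rescaling the field of layer
$i$ by $(v_i/v)^{1/2}$ brings the retarded Green's function to the form
\begin{equation}
G^{-1}=\tilde\epsilon-\xi\hat\tau_3-\Delta\hat\tau_1,\qquad
\tilde\epsilon=\epsilon+i\Gamma g .
\end{equation}
The $\hat\tau$'s are Pauli matrices in the layer index, and $\xi$ equals
$v(k-k_F)$ plus a $k$-independent shift with imaginary part $-r\Gamma N$.
Integration over $k$ gives $g=\tilde\epsilon/\Omega$ and the anomalous
function $f=\Delta/\Omega$, where $\Omega^2=\tilde\epsilon^2-\Delta^2$ and
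${\rm Im}\,\Omega>0$. Setting $g=\cosh z$ and $f=\sinh z$ we obtain
\begin{equation}
\epsilon=\Delta\coth z-i\Gamma\cosh z .
\label{ag}
\end{equation}
This is the Abrikosov-Gor'kov equation~\cite{ag}, whose relevance to excitonic
insulators was recognized by Zittartz~\cite{zittartz}.

For $\epsilon>0$ we write $z=a-ib$, $c=\cosh a$ and $y=\sin b$, so that
\begin{equation}
N=c\sqrt{1-y^2},\qquad F\equiv{\rm Re}\,f=N\tanh a,\qquad
|f|^2=\sinh^2a+y^2 .
\end{equation}
Wherever $N>0$, the imaginary and real parts of Eq.~(\ref{ag}) read
\begin{equation}
\Delta y=\Gamma c|f|^2,\qquad \epsilon=\Gamma\sinh a\,(c^2-y^2)/y .
\label{param}
\end{equation}
For $\Delta>\Gamma$ the band ends at $y=1$, that is at the spectral gap
$\epsilon_g=(\Delta^{2/3}-\Gamma^{2/3})^{3/2}$. For $\Delta\le\Gamma$ the
condensate is gapless and we set $\epsilon_g=0$.

We next need the conductivity $\sigma(\epsilon)$ of the states at energy
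$\epsilon$. The rescaled current vertex is proportional to $\hat\tau_3$, and it
has no ladder corrections for isotropic scattering. In the Kubo-Greenwood
formula the retarded-retarded term is
$\int d\xi\,[(\xi-\Omega)^{-2}+(\xi+\Omega)^{-2}]=0$. The retarded-advanced
term is
\begin{equation}
\int d({\rm Re}\,\xi)\,
\frac{2(|\tilde\epsilon|^2+|\xi|^2-\Delta^2)}{|\Omega^2-\xi^2|^2}
=\frac{\pi\,{\rm Im}\,\Omega\;(1+|g|^2-|f|^2)}
{({\rm Im}\,\Omega)^2-(r\Gamma N)^2}.
\end{equation}
Equation (\ref{param}) gives ${\rm Im}\,\Omega=\Gamma c^2$, while
$1+|g|^2-|f|^2=2(1-y^2)$. Dividing by the normal state conductivity
$\sigma_n=\sigma_e+\sigma_h$, with $\sigma_i=ne^2\ell_i/k_F$, we find
\begin{equation}
M(\epsilon)\equiv\frac{\sigma(\epsilon)}{\sigma_n}
=\frac{(1-r^2)(1-y^2)}{c^2-r^2(1-y^2)},\qquad 0\le M\le1 .
\label{M}
\end{equation}
Both $M$ and $N$ are even in $\epsilon$.

For $\ell\ll L$ elastic scattering equalizes the occupation $\varphi(\epsilon)$
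of all states of the same energy. The current per unit energy is
$-\sigma(\epsilon)E\varphi'$. Because each carrier exchanges energy with the
field as it moves, this current is accompanied by a particle flux
$-\sigma(\epsilon)E^2\varphi'$ along the energy axis~\cite{spectral}. We
balance its divergence against inelastic relaxation at the rate
$1/\tau_{in}$. In terms of the odd function $h=1-2\varphi$,
\begin{equation}
\epsilon_E^2\,(Mh')'=N(h-h_{eq}),\qquad h_{eq}=\tanh(\epsilon/2T).
\label{kin}
\end{equation}
Here $L^2=\sigma_n\tau_{in}/e^2\nu$, and $\nu$ is the normal density of states
of the two layers together. The relaxation time form is controlled near $T_c$,
where we need it for Eq.~(\ref{main})~\cite{rta}. At low temperatures it is a
model assumption. The theory is closed by
\begin{equation}
\Delta=\lambda\int_0^{\omega_c}Fh\,d\epsilon,\qquad
\sigma_{cd}=\sigma_n\int_0^\infty Mh'\,d\epsilon ,
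\label{close}
\end{equation}
where $\lambda$ and $\omega_c$ are the BCS coupling and cutoff. For
$E,\Gamma\to0$ we recover the VM theory, apart from a correction to their
quasiparticle lifetime~\cite{lifetime}.

The boundary condition on Eq.~(\ref{kin}) is crucial. In a gapless state $h$
passes continuously through $h(0)=0$. In a gapped state no particles can
diffuse across the gap, so that $Mh'=0$ at $\epsilon_g$. In either case the
solution at given $\Delta$ is unique, since it minimizes the strictly convex
functional $\int[\epsilon_E^2Mh'^2+N(h-h_{eq})^2]\,d\epsilon$. With $J=2TMh'$
and $U=2T(h-h_{eq})$, Eq.~(\ref{kin}) becomes
\begin{equation}
\epsilon_E^2J'=NU,\qquad U'=J/M-{\rm sech}^2(\epsilon/2T).
\label{JU}
\end{equation}
Where $J<0$ the function $J'/N$ is strictly decreasing, and where $J>1$ it is
strictly increasing. Thus $J$ can have neither a negative minimum nor a
maximum above one, and for either boundary condition
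\begin{equation}
0\le J\le1 .
\label{maxp}
\end{equation}

This inequality already extends the VM divergence to the nonlinear regime. It
shows that $h$ increases monotonically to $h(\infty)=1$. In a gapped state $J$
starts from zero and cannot become negative, so that
$h(\epsilon_g)\ge h_{eq}(\epsilon_g)$. Since $M\le1$, Eq.~(\ref{close}) gives
$\sigma_{cd}\le\sigma_n[1-h(\epsilon_g)]$, or
\begin{equation}
\rho_{cd}\ge\frac{1+e^{\epsilon_g/T}}{2\sigma_n}
\label{bound}
\end{equation}
{\it at every field for which Eq.~(\ref{kin}) applies.} Integrating
Eq.~(\ref{kin}) over the band and using $F\le N$, we also have
$\int F(1-h)\,d\epsilon\le\int N(1-h_{eq})\,d\epsilon$. The field therefore
changes the gap equation only by an exponentially small amount at low $T$. If
the ground state is gapped, $\rho_{cd}$ diverges at least exponentially as
$T\to0$.

We now turn to the jump, and take $\Delta,\Gamma,\epsilon_E\ll T$. To relative
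order $\epsilon_E/T$ we may replace the hyperbolic secant in Eq.~(\ref{JU}) by
one and require $J(\infty)=1$. The Ginzburg-Landau expansion of the
equilibrium part of Eq.~(\ref{close}) then gives
\begin{equation}
T\ln\frac T{T_c}+\frac{7\zeta(3)\Delta^2}{8\pi^2T}=\Psi(\Delta),\qquad
\frac{\sigma_{cd}}{\sigma_n}=1-\frac1{2T}\int_0^\infty(1-J)\,d\epsilon ,
\label{gl}
\end{equation}
where $T_c$ includes the equilibrium effect of disorder, $J=0$ inside the gap,
and
\begin{equation}
\Psi=\frac1{2\Delta}\int_0^\infty FU\,d\epsilon
=-\frac{\epsilon_E^2}{2\Delta}\int_{\epsilon_g}^\infty
J\,(\tanh a)'\,d\epsilon .
\label{psi}
\end{equation}
The second form follows from Eq.~(\ref{JU}) by partial integration. At fixed
$a$ the first of Eqs.~(\ref{param}) is quadratic in $y$, so that $\tanh a$
takes each value at most twice in the band. Its total variation is then at
most two, and Eq.~(\ref{maxp}) implies
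\begin{equation}
|\Psi|\le\epsilon_E^2/\Delta .
\label{large}
\end{equation}

Consider first weak fields, $\epsilon_E\ll\Lambda\equiv\max(\Delta,\Gamma)$,
for which $J\to M$. The first of Eqs.~(\ref{param}) defines a single-valued
curve $a(y)$ for $0<y<\min(1,\Delta/\Gamma)$. At each end of this curve either
$a$ or $M$ vanishes, and Green's theorem gives
\begin{equation}
\Psi=\frac{\epsilon_E^2}{2\Delta}\int dy\int_0^{a(y)}
\frac{da}{\cosh^2a}\Big(-\frac{\partial M}{\partial y}\Big)>0 .
\end{equation}
The field favors pairing for every $\Delta/\Gamma$ and every $r$. For
$\Delta\ll\Gamma$ the domain is a half disk of diameter $\Delta/\Gamma$ on
which $-\partial M/\partial y\simeq2y/(1-r^2)$, so that
$\Psi=\pi\epsilon_E^2\Delta^2/[16(1-r^2)\Gamma^3]$. This exceeds the
$\Delta^2$ term in Eq.~(\ref{gl}), and paired solutions exist above $T_c$, once
\begin{equation}
\epsilon_E^2>\frac{14\zeta(3)}{\pi^3}\,(1-r^2)\,\frac{\Gamma^3}{T_c}.
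\label{threshold}
\end{equation}
The threshold is small compared with $\Gamma$, and vanishes in the clean limit.

To obtain Eq.~(\ref{main}) we need $\Psi$ in the nonperturbative regime
$\Lambda\le\epsilon_E$. The spectral functions are singular at the band edge,
so we first collect bounds which are uniform in $\Delta/\Gamma$. Below, $C$
and the $O$ symbols involve constants which depend only on $r$. Integration of
$g\,d\epsilon$ with the help of Eq.~(\ref{ag}) gives the integrated density of
states,
\begin{equation}
x(\epsilon)\equiv\int_0^\epsilon N\,d\epsilon'
=\Gamma c\sinh a\,(1-y^2)^{3/2}/y .
\label{x}
\end{equation}

(i) In the band, Eq.~(\ref{param}) and $y\le|f|$ give $|f|\le\Delta/\Gamma$.
We also have $|\coth z-1|=e^{-a}/|f|\le|f|^{-2}$ and
$\Gamma|g|\le\Gamma c\le\Delta|f|^{-2}$. Equation (\ref{ag}) then yields
$|f|^2\le2\Delta/|\epsilon-\Delta|$. Since $N\le c\le1+|f|$ and $F\le|f|$, the
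band integrals of $N$, $c$ and $\Lambda F/\Delta$ over $\epsilon<3\Lambda$ are
all $O(\Lambda)$.

(ii) For $\epsilon\ge3\Lambda$, the relation $f=\Delta g/(\epsilon+i\Gamma g)$
shows that $N$, $1/M$ and $\epsilon F/\Delta$ all equal
$1+O(\Lambda^2/\epsilon^2)$. Together with (i) this gives
$\int_0^\infty|N-1|\,d\epsilon=O(\Lambda)$, and hence $x=\epsilon+O(\Lambda)$.

(iii) In a gapped state with $\epsilon<3\Delta$, the same relation gives
$|f|\ge|g|/(3+|g|)$. Because $g^2=1+f^2$, this bounds $|f|$ away from zero.
Equations (\ref{param}), (\ref{M}) and (\ref{x}) then give
$x/M\le\Delta c^2/[(1-r^2)|f|]\le C\Delta c$.

(iv) In a gapless state $|f|\le1$, so that $\sinh^2a\le1-y^2$. Equation
(\ref{param}) gives $\epsilon\le2\Gamma(1-y^2)^{3/2}/y$, and therefore
$1/M\le C(\Gamma/\epsilon)^{2/3}$ for $\epsilon<3\Gamma$.

With $x$ as the independent variable, Eq.~(\ref{JU}) takes the form
\begin{equation}
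\epsilon_E^2J_{xx}-(J-1)=S,\qquad U=\epsilon_E^2J_x,\qquad
S\,dx=[J(M^{-1}-N)+N-1]\,d\epsilon .
\label{source}
\end{equation}
At $x=0$ the condition is $J=0$ for a gapped state and $J_x=0$ for a gapless
one. We claim that $\int|S|\,dx=O(\Lambda)$. By (i), (ii) and
Eq.~(\ref{maxp}) it is enough to bound $\int(J/M)\,d\epsilon$ over
$\epsilon<3\Lambda$. In the gapless case this follows from (iv). In the gapped
case suppose that $U=U_0>0$ at some energy. Since $U'\ge-1$, $U$ is at least
$U_0/2$ over the following interval of length $U_0/2$. By (ii), $J$ increases
across that interval by at least $(U_0/2)(U_0/2-C\Delta)/\epsilon_E^2$. This
cannot exceed one, so that $U\le C\epsilon_E$ everywhere, and
$J\le Cx/\epsilon_E$. Estimates (iii) and (i) now give
$\int(J/M)\,d\epsilon\le C\Delta^2/\epsilon_E$, which proves the claim.

The Green's functions of Eq.~(\ref{source}) on the half line are
$(e^{-|x-x'|/\epsilon_E}\mp e^{-(x+x')/\epsilon_E})/2\epsilon_E$ for the two
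boundary conditions. It follows that
\begin{equation}
U=\begin{cases}\epsilon_E\,e^{-x/\epsilon_E}+R, & \Delta>\Gamma,\\
R, & \Delta\le\Gamma,\end{cases}
\qquad |R|\le\int e^{-|x-x'|/\epsilon_E}|S(x')|\,dx'=O(\Lambda).
\label{U}
\end{equation}
However small the gap is compared with $\epsilon_E$, {\it the distribution just
above it is pinned at} $h_0\simeq\epsilon_E/2T$. The occupation has a step at
the Fermi energy, as it does at zero temperature, and the step is lost when the
gap closes.

By (i) and (ii), the integral of $(F/\Delta)e^{-|x-x'|/\epsilon_E}$ over
$\epsilon$ is $O({\cal L})$ for every $x'$, where
${\cal L}=1+\ln(\epsilon_E/\Lambda)$. The remainder $R$ therefore contributes
$O(\Lambda{\cal L})$ to $\Psi$. For the leading term we integrate
$f\,d\epsilon$ from the center of the gap, $z=-i\pi/2$, using Eq.~(\ref{ag}):
\begin{eqnarray}
Q(\epsilon)\equiv\frac1\Delta\int_0^\epsilon F\,d\epsilon'
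&=&-{\rm Re}\Big[\ln\tanh\frac z2+\frac{i\Gamma}{4\Delta}(\sinh2z-2z)\Big]
-\frac{\pi\Gamma}{4\Delta}\nonumber\\
&=&\ln\frac{2x}{\Delta}-\frac{\pi\Gamma}{4\Delta}+O(\Delta/x).
\end{eqnarray}
The last form holds for $\epsilon\ge3\Delta$, and $Q=O(1)$ at lower energies.
The leading part of $\Psi$ is $\frac12\int Q\,e^{-x/\epsilon_E}dx$, and we
arrive at
\begin{equation}
\Psi=\begin{cases}
\displaystyle\frac{\epsilon_E}{2}\Big[\ln\frac{2\epsilon_E}{\Delta}-\gamma
-\frac{\pi\Gamma}{4\Delta}\Big]+O(\Delta{\cal L}), &
\Gamma<\Delta\le\epsilon_E,\\[2mm]
O(\Gamma{\cal L}), & \Delta\le\Gamma .\end{cases}
\label{psilog}
\end{equation}

Equations (\ref{large}) and (\ref{psilog}) cover all values of $\Delta$. The
bracket in Eq.~(\ref{psilog}) lies below its value at $\Delta=\Gamma$ by at
least $(1-\pi/4)\ln(\Delta/\Gamma)$. For $\epsilon_E\gg\Gamma$ this loss
outweighs the error term unless $\Delta<2\Gamma$. Gapless states and states
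with $\Delta>\epsilon_E$ have $\Psi=O(\epsilon_E)$ and cannot compete. Hence
\begin{equation}
\sup_\Delta\Psi=\frac{\epsilon_E}{2}\ln\frac{A\epsilon_E}{\Gamma}
+O\Big(\Gamma\ln\frac{\epsilon_E}{\Gamma}\Big),
\end{equation}
and the $\Delta^2$ term of Eq.~(\ref{gl}) is smaller than the error at
$\Delta\simeq\Gamma$. No paired solution exists above the temperature given by
Eq.~(\ref{main}). Below it a gapped solution exists, because $\Psi$ is
continuous for $\Delta>\Gamma$ and vanishes at large $\Delta$. The relative
corrections to Eq.~(\ref{main}) are of order $\Gamma/\epsilon_E$ and
$\epsilon_E/T$.

The same Green's function gives $\int(1-J)\,d\epsilon=\epsilon_E+O(\Delta)$.
Throughout the range $\Gamma<\Delta\ll\epsilon_E$, therefore,
\begin{equation}
\rho_{cd}\simeq\frac1{\sigma_n}\Big(1+\frac{\epsilon_E}{2T}\Big),\qquad
\epsilon_E\simeq|j_e+j_h|\Big(\frac{\tau_{in}}{\nu\sigma_n}\Big)^{1/2}.
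\label{rho}
\end{equation}
The drag keeps this value up to $T_+$, where the spectral gap closes, the step
disappears, and the condensate collapses. The normal state has no step, and on
cooling it remains locally stable down to $T_c$, apart from a Joule shift of
order $\epsilon_E^2/T$. The single jump of linear response is replaced by two
limits of metastability whose separation grows as $|j|\ln|j|$.

It remains to verify that the condensate near $T_+$ can carry the supercurrent
which a drag measurement requires. A pair momentum shifts $\tilde\epsilon$ by
$-s\cos\theta$, where $s=vP/2$ and $\theta$ is the angle on the Fermi surface.
To first order in $P$,
\begin{equation}
j_s=\frac{enP}{m_e+m_h}\int_0^\infty h\,
{\rm Re}\frac{\partial g}{\partial\tilde\epsilon}\,d\epsilon
\simeq\frac{enP}{m_e+m_h}\,h_0\Big(1-\frac{3\pi\Gamma}{16\Delta}\Big).
\label{js}
\end{equation}
For $\Delta\sim\Gamma$ the kernel is concentrated at $\epsilon\sim\Gamma$,
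where $h\simeq h_0$. We have evaluated the remaining integral along the
imaginary $\tilde\epsilon$ axis using $d\epsilon=d\tilde\epsilon-i\Gamma dg$.
The stiffness is positive up to and including $T_+$. If the electron layer is
open, the condensate must cancel the quasiparticle current $\sigma_eE$ in that
layer, which requires
\begin{equation}
s=\frac{2T\ell_e}{L}\Big(1-\frac{3\pi\Gamma}{16\Delta}\Big)^{-1}.
\end{equation}
The drive current has dropped out, because the stiffness grows in proportion
to it. Depairing is negligible when $s\ll\Gamma$, which is the first
inequality in Eq.~(\ref{window}). That inequality also ensures that
$|eE|\ell\ll\Gamma$, so that Zener tunneling is unimportant except at the
closing of the gap. It further ensures that elastic scattering mixes the two
layers, at a rate of order $\Gamma\Delta^2/\epsilon^2$, faster than
$1/\tau_{in}$ for all $\epsilon\lesssim T$. This justifies our use of a single
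distribution function.

Like the VM theory, ours is a mean-field theory. It requires weak pairing and
slow energy relaxation, and it does not describe the strongly bound excitons
of Ref.~\cite{expt}. The stiffness in Eq.~(\ref{js}) is of order $h_0E_F$, so
that thermal vortices should be unimportant near $T_+$ when
$E_F\epsilon_E\gg T^2$. We have not analyzed the full dynamical stability of
the driven state, or the nucleation processes which decide where between $T_c$
and $T_+$ a given sample switches. For $\Gamma<T\ell/L$ we expect $s$ to
replace $\Gamma$ as the cutoff of the logarithm, but we have not derived this.
Equation (\ref{bound}) neglects pair creation by hot carriers. Within these
limits the prediction differs in sign from both heating and depairing: the
highest temperature at which condensate drag can be sustained rises with the
current used to measure it.

\begin{thebibliography}{99}
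\bibitem{lifetime} For identical layers and $E,\Gamma\to0$, Eq.~(\ref{M}) gives
$M=1-\Delta^2/\epsilon^2$, so that
$\sigma_{cd}/\sigma_n\simeq1-\Delta/T\simeq1-3.06(1-T/T_c)^{1/2}$. The
coefficient in Ref.~\cite{vm} is 2.49. The scattering rate used there contains
the coherence factor $u_k^4+v_k^4$, which describes final states on the same
side of $k_F$. The Born self-energy also includes final states on the opposite
side, with weight $2u_k^2v_k^2$.
\end{thebibliography}

\end{document}
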